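\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remarks}{Remarks}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\w{\wedge}
\def\GG{{\rm G}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator\Imm{Im}

\begin{document}

\title{Desingularization of Coassociative 4-folds with Conical Singularities: Slow Decay and Generic $\GG_2$ Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask when a coassociative conical singularity can be smoothed by gluing in an asymptotically conical 4-fold of rate $\lambda<1$. We extend Lotay's gluing theorem beyond the range $\lambda<-\frac12$ and prove a converse. For every cone and every rate, we show that one topological condition is necessary and sufficient for a smoothing to exist after a small exact perturbation of the closed $\GG_2$ structure. For a generic closed $\GG_2$ structure no perturbation is needed. An example in a compact torsion-free $\GG_2$ manifold shows that genericity cannot be dropped.
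\end{abstract}

\section{Introduction}

Compact coassociative 4-folds in a 7-manifold with a closed $\GG_2$ structure form smooth moduli spaces \cite{McLean}, and 4-folds with conical singularities are the simplest candidates for boundary points of these spaces. To decide whether a candidate occurs, one tries to replace its singular point by a small copy of an asymptotically conical 4-fold. Joyce developed this method for special Lagrangians \cite{Joyce3,Joyce4}, and Imagi has since weakened its hypotheses \cite{Imagi}.

Throughout, $N$ is a compact coassociative 4-fold in $(M,\varphi)$, where $\d\varphi=0$, with one conical singularity $z$. The cone at $z$ is $C$, its link is $\Sigma$, and $\hat N=N\setminus\{z\}$. We are also given a coassociative $A\subseteq\R^7$ which is asymptotic to $C$ with rate $\lambda<1$.

Lotay first glued $A$ into $N$ for $\lambda<-2$ and $b^1(\Sigma)=0$ \cite{Lotay1}. In \cite[Theorem 1.2]{Lotay2} he reached $\lambda<-\frac12$ under a matching condition with two parts. The topological part is
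\begin{equation}\tag{T}
j^A[\varphi_0]\in\Imm j^N\subseteq H^2(\Sigma),
\end{equation}
where $j^A,j^N$ are the restriction maps to $\Sigma$. The analytic part, (M), asks that the leading terms of $A$ at infinity extend to closed self-dual 2-forms on $\hat N$. He speculated in \cite[\S3.5]{Lotay2} that (T) might be the only obstruction. Englebert \cite{Englebert} later allowed every $\lambda<1$ in the more general Cayley setting, assuming that the singular 4-fold, the cone and the asymptotically conical 4-fold are all unobstructed. Bera \cite{Bera} treats related problems for associatives.

\medskip
We allow both slow decay and obstructions. In \S\ref{obs} we identify the obstructions with exact anti-self-dual 2-forms on $\hat N$ having a pole at $z$. The mildest pole has order $4+\upsilon_N$ for some $\upsilon_N\in(-2,\infty]$. Smoothings, and smoothings of rate $\lambda$, are defined in Definition \ref{smoothing}; they converge to $N$ as currents and to $A$ after rescaling. Since the rate of $A$ may always be increased, we assume $\lambda>-2$.

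\begin{thm}\label{main1}
Suppose that $2\lambda-1<\upsilon_N$. If {\rm(T)} and {\rm(M)} hold, there is a coassociative smoothing $N(t)$ of $N$ by $A$, of rate $\lambda$, defined for all small $t>0$. Conversely, for any $\lambda<1$, if a coassociative smoothing of rate $\lambda$ exists along some sequence $t\to0$, then {\rm(T)} and {\rm(M)} hold.
\end{thm}

The inequality is automatic for $\lambda\le-\frac12$, so this contains \cite[Theorem 1.2]{Lotay2}. It cannot be relaxed to $2\lambda-1\le\upsilon_N$; see \S\ref{examples}. The next two results need no hypothesis on $C$, $\lambda$ or $\upsilon_N$.

\begin{thm}\label{main2}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] Condition {\rm(T)} holds.
\item[\rm(b)] For every open $U\subseteq M$ meeting each component of $\hat N$, there is a finite-dimensional space $\Psi$ of 2-forms compactly supported in $U\setminus\{z\}$ with the following property. For all small $t>0$ there are $\psi_t\in\Psi$, with $\psi_t\to0$, and a smoothing $N(t)$ of $N$ by $A$ which is coassociative for $\varphi+\d\psi_t$.
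\item[\rm(c)] Along some sequence $t\to0$ there are closed $\GG_2$ structures $\varphi_t\in[\varphi]$, converging locally uniformly to $\varphi$, and a $\varphi_t$-coassociative smoothing of $N$ by $A$.
\end{itemize}
\end{thm}

\begin{thm}\label{main3}
Let $\mathcal P$ be the space of closed $\GG_2$ structures on $M$ in a fixed cohomology class, with the $C^\infty_{\rm loc}$ topology. There is a residual set $\mathcal R\subseteq\mathcal P$ such that, for every $\varphi\in\mathcal R$ and every pair $(N,A)$ as above, $N$ has a $\varphi$-coassociative smoothing by $A$ along a sequence $t\to0$ if and only if {\rm(T)} holds.
\end{thm}

Thus (T) is generically the only obstruction. It is not so in general.

\begin{thm}\label{main4}
There is a compact 7-manifold with a torsion-free $\GG_2$ structure, and a pair $(N,A)$ with $\lambda=-1$ and $H^2(\Sigma;\R)=0$, such that no smooth compact coassociative 4-fold is homologous to $N$.
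\end{thm}

Theorem \ref{main3} gives a sequence of scales rather than an interval, and the perturbations in Theorem \ref{main2} are closed but need not be torsion-free. By \cite{McLean} and \cite[\S3.4]{Lotay2}, each smoothing lies in a smooth moduli space of dimension $b^2_+(A)+b^2_+(\hat N)+\dim(\Imm j^A\cap\Imm j^N)$.

Our main device is to estimate a primitive of $\varphi$ on the glued 4-fold, rather than $\varphi$ itself. The linear problem then has a uniformly bounded right inverse for almost every weight in $(-2,1)$, up to an explicit finite-dimensional space. Several other ingredients are borrowed. Correcting the connected sum by closed forms on $\hat N$ follows \cite{Joyce4,Lotay2}, and varying the ambient structure to remove obstructions follows \cite{Joyce4}. The period argument for the necessity of (T) parallels \cite{Imagi}. The parametrix is of the type used in \cite[\S7.2]{DK}, with scale-invariant norms as in \cite{Pacini}. The category argument adapts Fort's theorem on semicontinuous maps \cite{Fort}.

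\medskip
The paper is arranged as follows.
\begin{itemize}
\item In \S2 we fix notation and recall the analytic tools.
\item In \S3 we describe the obstructions, prove the necessity statements and build approximate smoothings.
\item In \S4 we correct these to exact smoothings, proving Theorems \ref{main1} and \ref{main2}.
\item In \S5 we prove Theorems \ref{main3} and \ref{main4}.
\end{itemize}

\section{Foundations}

\subsection{Basic definitions}

A 4-fold is \emph{coassociative} if $\varphi$ vanishes on it; it is then oriented by $*\varphi$. We use the definitions of \cite[\S2]{Lotay2} in the following form.

A neighbourhood of $z$ is identified with a ball $B\subseteq\R^7$ about $0$, so that $\varphi$ equals the standard form $\varphi_0$ at $0$. The cone $C\cong(0,\infty)\times\Sigma$ is coassociative for $\varphi_0$, with $\Sigma$ compact and smooth, and $r=|x|$ on $C$. The space $N$ is connected, and $\hat N$ and $A$ are embedded, with inclusions $f_N,f_A$ and induced metrics $g_N,g_A$. Outside compact sets they are identified with $C\cap\{r<r_0\}$ and $C\cap\{r>R\}$ respectively, and on these ends
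$$f_N=x+u_N,\quad u_N=O(r^\mu),\qquad f_A=x+u_A,\quad u_A=O(r^\lambda).$$
Here $1<\mu<2$, $-2<\lambda<1$, and $u_N,u_A$ are normal to $C$. We extend $r$ to positive functions on $\hat N$ and $A$, with $r\ge r_0$ and $r\le R$ respectively off the ends.

The notation $\xi=O(w)$ always means $|\nabla^j\xi|\le c_jr^{-j}w$ for all $j\geq0$, with $c_j$ independent of the gluing parameter $t$. We write $o(w)$ if moreover each $c_j\to0$ as $t\to0$. The letter $\theta$ denotes a small positive exponent, which may be decreased, and $\zeta$ is a fixed cut-off function, supported on the end of $\hat N$ and equal to $1$ near $z$.

Put $\sigma_0=\frac13x\lrcorner\varphi_0$, so that $\d\sigma_0=\varphi_0$ and $\sigma_0|_C=0$. The form $f_A^*\sigma_0$ is closed, and its class in $H^2(A)$ is the class $[\varphi_0]$ in (T). All cohomology is real. On $B$ we can write $\varphi=\d\sigma$ with $\sigma=\sigma_0+O(|x|^2)$.

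For small $t$, let $X_t$ be the closed 4-manifold obtained by gluing $\{r<r_0/t\}\subseteq A$ to $\{r>Rt\}\subseteq\hat N$ by $x\mapsto tx$. It carries a function $r\ge ct$, equal to that of $\hat N$ on the second piece and to $t$ times that of $A$ on the first. Put
$$u_t(x)=tu_A(x/t)=O\big(r(t/r)^{1-\lambda}\big).$$
Fix a smooth $\chi:\R\to[0,1]$ which is $0$ near $(-\infty,1]$ and $1$ near $[2,\infty)$. Use $\chi(r/t^{1/2})$ to interpolate from $tf_A$ to $f_N$, and from $t^2g_A$ to $g_N$. This gives an embedding $f_t:X_t\to M$ and a metric $g_t$ on $X_t$. They satisfy
\begin{equation}\label{close}
\begin{aligned}
f_t&=tf_A+o(r),&g_t&=t^2g_A+o(1)&&\text{on }\{r\le t^{1/4}\},\\
f_t&=f_N+o(r),&g_t&=g_N+o(1)&&\text{on }\{r\ge t^{3/4}\}.
\end{aligned}
\end{equation}

Fix an embedding $M\subseteq\R^n$, used to compare maps, and an auxiliary metric on $M$ which is Euclidean on $B$. For a vector field $V$ along a map $f$ we write $f+V$ for $\exp_fV$ in this metric.

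\begin{dfn}\label{smoothing}
A \emph{smoothing of $N$ by $A$} is a family $N(t)=e_t(X_t)$, indexed by a set of $t>0$ accumulating at $0$, where the $e_t:X_t\to M$ are smooth embeddings with
$$\|e_t-f_t\|_{C^1}:=\sup|e_t-f_t|+\sup|\d e_t-\d f_t|_{g_t}\longrightarrow0.$$
It has \emph{rate $\lambda$} if also $\sup r^{-1}|e_t-f_t|\to0$, and $e_t=f_N+V_t$ on $\{r>Rt\}$ with $|V_t|+r|\nabla V_t|\le c\,r(t/r)^{1-\lambda}$.
\end{dfn}

Any smoothing converges to $N$ as a current. After rescaling by $t^{-1}$ and translating, it converges in $C^1_{\rm loc}$ to each component of $A$.

\subsection{Self-dual 2-forms and weighted spaces}

On $A$, $\hat N$ or $X_t$, let $\cC^k_\delta$ be the weighted H\"older space $C^{k,1/2}_\delta$. Its norm $\|\xi\|_{k,\delta}$ is the supremum of $r^{-\delta}$ times the scale-invariant $C^{k,1/2}$ norm of $\xi$ on balls of radius a small multiple of $r$. For 2-forms on $X_t$ we also use the Banach space $\cY$ with norm
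$$\|\beta\|_{\cY}=\|\beta\|_{1,\delta}+\|\d\beta\|_{1,\delta-1}.$$

Let $\phi$ be $\varphi$ or $\varphi_0$, and let $V$ be a vector field along a map $f$ with $\d f=O(1)$. Write $\jmath_fV=\phi(V,\d f\,\cdot\,,\d f\,\cdot\,)$. If $f$ is coassociative, then $\jmath_fV$ is self-dual, and $\jmath_f$ is an isomorphism from any complement of the tangent bundle onto $\Lambda^2_+$ \cite[Proposition 4.2]{McLean}. We abbreviate it to $\jmath_N$ on $\hat N$ and $\jmath_C$ on $C$. Integrating Cartan's formula along $f+\ell V$, $0\le\ell\le1$, gives
\begin{equation}\label{cartan}
(f+V)^*\phi=f^*\phi+\d\big(\jmath_fV+q(V)\big).
\end{equation}
If $\phi$ has a primitive $\sigma$ along the homotopy, then $\jmath_fV+q(V)$ differs from $(f+V)^*\sigma-f^*\sigma$ by an exact form.

The form $q(V)$ is a smooth function of $(V,\nabla V)$ vanishing to second order at $0$. By \eqref{cartan}, so is $\d q(V)$: it contains no second derivatives of $V$. These functions are uniformly controlled after rescaling balls of radius comparable to $r$ to unit size. Hence $q(V)=O(w^2/r)$ if $V=O(w)$ with $w\le cr$, and
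\begin{equation}\label{quad}
\|q(V)-q(V')\|_{\cY}\le c\,(\|V\|_{2,1}+\|V'\|_{2,1})\,\|V-V'\|_{2,\delta}
\end{equation}
for $V,V'$ small in $\cC^2_1$.

We need one standard fact about elliptic operators on conical ends \cite{LM,MP}; see also \cite{Marshall}.

\begin{thm}\label{fred}
On $A$ or $\hat N$, the Hodge Laplacian $\Delta:\cC^3_{\delta+2}(\Lambda^2_-)\to\cC^1_\delta(\Lambda^2_-)$ is Fredholm for $\delta$ outside a discrete set $\cE\subseteq\R$. Its image is the annihilator, under $\int\xi\w\omega$, of the space of harmonic anti-self-dual forms $\omega=O(r^{-4-\delta})$. This space is finite-dimensional and locally constant in $\delta\notin\cE$.
\end{thm}

\section{Desingularization: geometry}

\subsection{Obstructions}\label{obs}

For $\upsilon\in\R$ put $\kappa=\upsilon+2$, and let $D(\upsilon)$ be the space of coclosed 1-forms $a$ on $\Sigma$ with $*\d a=\kappa a$. The set $\cD=\{\upsilon:D(\upsilon)\ne0\}$ is discrete, and we enlarge $\cE$ to contain it. Each $a\in D(\upsilon)$ gives closed forms on $C$,
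$$\alpha_a=r^\kappa(r^{-1}\d r\w a+*a),\qquad\omega_a=r^{-\kappa}(r^{-1}\d r\w a-*a).$$
The first is self-dual of rate $\upsilon$, and the second is anti-self-dual of rate $-4-\upsilon$. If $\kappa\ne0$, then $\alpha_a=\d(\kappa^{-1}r^\kappa a)$ and $\omega_a=-\d(\kappa^{-1}r^{-\kappa}a)$.

\begin{lem}\label{expand}
Let $\alpha$ be self-dual on one of the two ends of $C$, with $\alpha=O(r^p)$ and $\d\alpha=O(r^{p'-1})$. Suppose that $r^{p'-p}\to0$ along the end and that $p'$ is not the rate of any nonzero $\alpha_a$. Then $\alpha$ is a finite sum of forms $\alpha_a$, with rates between $p$ and $p'$, plus $O(r^{p'})$. The same holds for anti-self-dual forms, with $\omega_a$ in place of $\alpha_a$.
\end{lem}

\begin{proof}
Write $\alpha=r^{-1}\d r\w a\pm*a$, where $a(r)$ is a path of 1-forms on $\Sigma$. The hypothesis bounds $\d^*a$ and $r\partial_ra\mp*\d a$, with all derivatives, by multiples of $r^{p'+2}$. The first bound controls the exact part of $a$.

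Expand the coclosed part in eigenforms of $*\d$. The coefficients satisfy
$$|r\partial_ra_k\mp\kappa_ka_k|\le c_m(1+|\kappa_k|)^{-m}r^{p'+2}$$
for every $m$, and $|p'+2\mp\kappa_k|$ is bounded below. If $r^{\pm\kappa_k}$ is smaller than $r^{p'+2}$ along the end, integration from a fixed link gives a bound of the same form for $a_k$. Otherwise, integration from the far end gives such a bound for $a_k-b_kr^{\pm\kappa_k}$, for some constant $b_k$. The bound $\alpha=O(r^p)$ forces $b_k=0$ unless the corresponding rate lies between $p$ and $p'$. Now sum over $k$.
\end{proof}

Since $A$ and $C$ are coassociative, \eqref{cartan} gives $\d(\jmath_Cu_A)=O(r^{2\lambda-2})$. Put $\lambda_*=\max\{2\lambda-1,-2\}$, so $\lambda_*<\lambda$. By Lemma \ref{expand} there are $a_\upsilon\in D(\upsilon)$ such that
\begin{equation}\label{Aexp}
\jmath_Cu_A=\sum_{\upsilon\in\cD\cap(\lambda_*,\lambda]}\alpha_{a_\upsilon}+O(r^{\delta_0})\qquad\text{for every }\delta_0>\lambda_*.
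\end{equation}

\begin{dfn}
Condition (M) holds if for each $\upsilon\in\cD\cap(\lambda_*,\lambda]$ there is a closed self-dual form $\alpha_N^\upsilon$ on $\hat N$ with $\alpha^\upsilon_N=\alpha_{a_\upsilon}+O(r^{\upsilon+\theta})$ near $z$.
\end{dfn}

For $\lambda<-\frac12$, Lotay's matching condition consists of (M) and the same requirement at rate $-2$, which is (T) by \cite[\S3.1]{Lotay2}.

\begin{dfn}
Let $\cO_\delta$ be the space of exact anti-self-dual 2-forms $\omega$ on $\hat N$ with $\omega=O(r^{-4-\delta})$. These spaces increase with $\delta$, and are finite-dimensional by Theorem \ref{fred}. Put $\upsilon_N=\sup\{\delta:\cO_\delta=0\}$.
\end{dfn}

\begin{lem}\label{vanish}
\begin{itemize}\item[]
\item[\rm(a)] An exact anti-self-dual form vanishes if it is $O(r^{-2-\theta})$ on $A$, or $O(r^{-2+\theta})$ on $\hat N$.
\item[\rm(b)] Let $\delta>-2$, and let $\upsilon$ be the largest element of $\cD\cup\{-2\}$ not exceeding $\delta$. Every $\omega\in\cO_\delta$ has the form $\omega_b+O(r^{-4-\upsilon+\theta})$ with $b\in D(\upsilon)$.
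\item[\rm(c)] We have $\upsilon_N\ge\inf\big(\cD\cap(-2,\infty)\big)>-2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\omega=\d\eta$. Radial integration from the far end gives a primitive $\eta'=O(r^{-1\mp\theta})$ on the end. As $\eta-\eta'$ is closed, $\eta\w\omega$ and $\eta'\w\omega$ have the same integral over each link, and this integral tends to $0$. Stokes' Theorem gives $\int|\omega|^2=-\int\omega\w\omega=0$.

(b) We have $g_N=g_C+O(r^{\mu-1})$. So if $\omega=O(r^p)$, its $g_C$-self-dual part is $O(r^{p+\mu-1})$, and its $g_C$-anti-self-dual part has exterior derivative $O(r^{p+\mu-2})$. Applying Lemma \ref{expand} finitely many times gives the claim.

(c) If $(-2,\delta]\cap\cD=\emptyset$, then (b) applies with $\upsilon=-2$. Exactness forces the harmonic form $*b$ to have zero periods, so $b=0$. Hence $\omega=0$ by (a).
\end{proof}

We write $\beta^\pm$ for the self-dual and anti-self-dual parts of a 2-form.

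\begin{prop}\label{solve}
Let $\delta>-2$ with $\delta\notin\cE$, and let $\xi\in\cC^1_\delta(\Lambda^2_-)$ on $A$ or $\hat N$. In the case of $\hat N$, suppose that $\int\xi\w\omega=0$ for all $\omega\in\cO_\delta$. Then
$$\xi=(\d\eta+h)^-,$$
where $\eta\in\cC^2_{\delta+1}(\Lambda^1)$, and $h$ lies in a fixed finite-dimensional space of smooth, closed, compactly supported 2-forms. The pair $(\eta,h)$ can be chosen to depend linearly and boundedly on $\xi$.
\end{prop}

\begin{proof}
Consider all forms $(\d\eta+h)^-$, with $h$ any closed compactly supported form. Since $\Delta=2(\d\d^*\cdot)^-$ on $\Lambda^2_-$, they include the image of $\Delta$. By Theorem \ref{fred} they form the annihilator of a space $K$ of anti-self-dual forms $\omega=O(r^{-4-\delta})$.

Each $\omega\in K$ pairs to zero with all closed compactly supported forms. It is therefore closed, and exact by Poincar\'e duality. So $K\subseteq\cO_\delta$ on $\hat N$, and $K=0$ on $A$ by Lemma \ref{vanish}(a). The remaining claims follow because $\Delta$ is Fredholm.
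\end{proof}

\subsection{Necessity of the matching conditions}

\begin{prop}\label{necT}
Statement {\rm(c)} of Theorem \ref{main2} implies {\rm(T)}.
\end{prop}

\begin{proof}
By duality, we must show that $\int_\gamma f_A^*\sigma_0=0$ for every 2-cycle $\gamma$ in $\Sigma$ which bounds in $\hat N$. Let $\gamma_t$ be the copy of $\gamma$ in the link $\{r=2Rt\}$. It bounds a chain $\Gamma_t\subseteq\{r\ge2Rt\}$, made from a fixed chain and a cylinder on $\gamma$. Let $Z_t,Z_t'$ be 3-chains in $B$ with boundaries $e_t(\gamma_t)$ and $f_N(\gamma_t)$, obtained by coning off the part in each component of $\Sigma$ from one of its points.

The maps $e_t$ and $f_N$ are uniformly close on $\Gamma_t$, and $B$ is contractible. So the cycles $e_t(\Gamma_t)-Z_t$ and $f_N(\Gamma_t)-Z_t'$ represent the same class, which is independent of $t$. The period of $\varphi$ on the second cycle is at most $ct^3$ in size, so it is zero. As $[\varphi_t]=[\varphi]$ and $e_t^*\varphi_t=0$, we deduce that $\int_{Z_t}\varphi_t=0$.

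After rescaling and translating, the pieces of $Z_t$ converge to cones on the pieces of $f_A(\gamma)$. Also $\varphi_t\to\varphi_0$ uniformly on $Z_t$. Hence
$$0=t^{-3}\int_{Z_t}\varphi_t\longrightarrow\int_\gamma f_A^*\sigma_0.\qedhere$$
\end{proof}

\begin{prop}\label{necM}
If there is a $\varphi$-coassociative smoothing of rate $\lambda$, then {\rm(M)} holds.
\end{prop}

\begin{proof}
Fix $\upsilon\in\cD\cap(\lambda_*,\lambda]$, so that $\kappa>0$. Choose $\delta\in(\upsilon,\upsilon+\mu-1)\setminus\cE$ with $(\upsilon,\delta]\cap\cD=\emptyset$. Let $\omega\in\cO_\delta$ have leading term $\omega_b$ as in Lemma \ref{vanish}(b). We first show that $\langle a_\upsilon,b\rangle_{L^2(\Sigma)}=0$.

Subtracting an exact form from a primitive of $\omega$, we can remove its $\d r$ component near $z$. Radial integration then gives $\omega=\d\eta$ on $\hat N$ with
$$\eta=\eta_0+O(r^{-3-\upsilon+\theta}),\qquad\eta_0=-\kappa^{-1}r^{-\kappa}b.$$
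By \eqref{cartan}, the form $\xi_t=\jmath_NV_t+q(V_t)$ is closed on $\{r>Rt\}$. Also $\omega\w\jmath_NV_t=0$, since $\jmath_NV_t$ is self-dual. For fixed $L>R$, Stokes' Theorem and $\upsilon>2\lambda-1$ give
\begin{align*}
\Big|\int_{r=Lt}\eta\w\xi_t\Big|=\Big|\int_{r\ge Lt}\omega\w q(V_t)\Big|
&\le c\,t^{2-2\lambda}\int_{Lt}^\infty r^{2\lambda-2-\upsilon}\,\d r\\
&\le c\,t^{1-\upsilon}L^{2\lambda-1-\upsilon}.
\end{align*}
Divide by $t^{1-\upsilon}$ and let $t\to0$. Since $t^{-1}V_t(tx)\to u_A(x)$ in $C^1_{\rm loc}$, we obtain
$$\Big|\int_{r=L}\eta_0\w\big(\jmath_Cu_A+q(u_A)\big)\Big|\le c\,L^{2\lambda-1-\upsilon}.$$
Now use \eqref{Aexp} with $\lambda_*<\delta_0<\upsilon$. Distinct eigenspaces of $*\d$ are orthogonal, so the integral equals $-\kappa^{-1}\langle a_\upsilon,b\rangle+O(L^{\delta_0-\upsilon})$. Letting $L\to\infty$ gives $\langle a_\upsilon,b\rangle=0$.

Put $\beta=\d(\zeta\kappa^{-1}r^\kappa a_\upsilon)$. This is closed on $\hat N$ and equals $\alpha_{a_\upsilon}$ near $z$, so $\beta^-=O(r^{\upsilon+\mu-1})$. For $\omega$ as above, Stokes' Theorem gives
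$$\int\beta^-\w\omega=\int\beta\w\omega=\pm\kappa^{-1}\langle a_\upsilon,b\rangle=0.$$
By Proposition \ref{solve}, $\beta^-=(\d\eta'+h)^-$ with $\d\eta'+h\in\cC^1_\delta$. Then $\alpha_N^\upsilon=\beta-\d\eta'-h$ is closed and self-dual. The self-dual form $\alpha_N^\upsilon-\beta^+$ lies in $\cC^1_\delta$, and its exterior derivative is $\d\beta^-=O(r^{\delta-1})$. Interior elliptic estimates show that it is $O(r^\delta)$, so $\alpha^\upsilon_N=\alpha_{a_\upsilon}+O(r^\delta)$.
\end{proof}

\subsection{Construction}

Let $-2<\delta_0\le\lambda$, and put $w=r(t/r)^{1-\delta_0}$. The following definition describes what the gluing requires of $N$.

\begin{dfn}\label{outer}
An \emph{outer solution of order $\delta_0$} is a family of vector fields $V_t$ along $f_N$, defined on $\{r>Rt\}$ for all small $t$, such that:
\begin{itemize}
\item[(i)] $V_t=O\big(r(t/r)^{1-\lambda}\big)$;
\item[(ii)] $V_t-u_t=O(w+r^{1+\theta})$ on $\{Rt<r<r_0\}$, for some $\theta\in(0,\mu-1]$;
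\item[(iii)] $(f_N+V_t)^*\varphi=\d\beta'_t$ for some $\beta_t'=O(w)$.
\end{itemize}
\end{dfn}

\begin{lem}\label{outerex}
The family $V_t=0$ is an outer solution of order $\lambda$. If {\rm(M)} holds, there is an outer solution of every order $\delta_0\in(\lambda_*,\lambda]$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, let $v^\upsilon$ be the normal field on $C$ with $\jmath_Cv^\upsilon=\alpha_{a_\upsilon}$. By \eqref{Aexp}, $u'=u_A-\sum v^\upsilon=O(r^{\delta_0})$. Choose a complement of $T\hat N$ which equals the normal bundle of $C$ near $z$, and let $v_N^\upsilon$ be its section with $\jmath_Nv^\upsilon_N=\alpha_N^\upsilon$. Then $v_N^\upsilon-v^\upsilon=O(r^{\upsilon+\theta})$. Put $u_t'(x)=tu'(x/t)=O(w)$ and
$$V_t=\sum_\upsilon t^{1-\upsilon}v_N^\upsilon+\zeta u'_t.$$
Properties (i) and (ii) follow from $u_t=\sum t^{1-\upsilon}v^\upsilon+u_t'$. The $\alpha_N^\upsilon$ are closed, so by \eqref{cartan} we may take $\beta_t'=\jmath_N(\zeta u_t')+q(V_t)$. This is $O(w)$, because $q(V_t)=O\big(r(t/r)^{2-2\lambda}\big)$ and $2-2\lambda>1-\delta_0$.
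\end{proof}

Given an outer solution, set
$$\nu=\frac{1-\delta_0}{1-\delta_0+\theta}\in(0,1),\qquad\rho=t^\nu.$$
Then $r^{1+\theta}$, $r^\mu$ and $r^2$ are all bounded by $cw$ on $\{r\le2\rho\}$. Define $F_t:X_t\to M$ to be $tf_A$ on $\{r\le\rho\}$, to be $f_N+V_t$ on $\{r\ge2\rho\}$, and to be
$$x+u_t+\chi(r/\rho)(u_N+V_t-u_t)$$
on the annulus $W=\{\rho\le r\le2\rho\}$. On $W$ it differs from each of $tf_A$ and $f_N+V_t$ by $O(w)$. It follows that $F_t=f_t+o(r)$ on $X_t$, and that
\begin{equation}\label{Frate}
F_t=f_N+O\big(r(t/r)^{1-\lambda}\big)\quad\text{on }\{r>Rt\}.
\end{equation}

\begin{prop}\label{error}
Suppose that {\rm(T)} holds. Let $\delta\in(\delta_0,1)$ and put $\varepsilon=(1-\nu)(\delta-\delta_0)>0$. Then $F_t^*\varphi=\d\beta_t$ on $X_t$, with $\|\beta_t\|_{\cY}\le c\,t^{1-\delta+\varepsilon}$.
\end{prop}

\begin{proof}
We construct primitives on either side of $W$ and then join them.

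On $\{r\le2\rho\}$ put $\beta^{\rm in}=F_t^*\sigma-(tf_A)^*\sigma_0$. Then $\d\beta^{\rm in}=F_t^*\varphi$. We have $\beta^{\rm in}=O(r^2)$ on $\{r\le\rho\}$ and $\beta^{\rm in}=O(w)$ on $W$.

On $\{r\ge\rho\}$ write $F_t=f_N+V'$, and put
$$\beta''=\jmath_NV'+q(V'),\qquad\beta^{\rm out}=\beta_t'+\beta''-\jmath_NV_t-q(V_t).$$
Both are primitives of $F_t^*\varphi$. Since $V'-V_t=O(w)$, we have $\beta^{\rm out}=O(w)$.

The form $\gamma=\beta^{\rm in}-\beta^{\rm out}$ is closed on $W$, and we claim that $[\gamma]\in\Imm j^N$. The closed form $\beta''-\beta^{\rm out}$ is defined on all of $\{r\ge\rho\}$, so its class on $W$ lies in $\Imm j^N$. The closed form $f_N^*\sigma$ is exact on the end, since its periods on links tend to $0$ with $r$. By the statement following \eqref{cartan}, $F_t^*\sigma-\beta''$ is therefore exact on $W$. Hence
$$[\beta^{\rm in}-\beta'']=-t^3j^A[\varphi_0],$$
and the claim follows from (T).

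Let $h$ be the pull-back to the cone of the harmonic form on $\Sigma$ in the class $[\gamma]$. Write $w_\rho$ for the value of $w$ at $r=\rho$. Radial integration and Hodge theory on $\Sigma$ give $\gamma=h+\d b$ on $W$, with
$$h=O\big(w_\rho(\rho/r)^2\big),\qquad b=O(\rho w_\rho).$$
By the claim, $h$ extends from a fixed neighbourhood of $z$ to a closed form on $\hat N$. Choosing the extension linearly in $[\gamma]$ preserves the bound. Now set
$$\beta_t=\beta^{\rm in}-\d\big(\chi(r/\rho)b\big)\ \text{ on }\{r\le2\rho\},\qquad\beta_t=\beta^{\rm out}+h\ \text{ on }\{r\ge2\rho\}.$$
This is a smooth primitive of $F_t^*\varphi$. The function $r^{2-\delta}$ is increasing, while $r^{-\delta}w$ and $r^{-\delta-2}$ are decreasing. So $\|\beta_t\|_{\cY}\le c\rho^{-\delta}w_\rho=c\,t^{1-\delta+\varepsilon}$.
\end{proof}

\section{Desingularization: analysis}

Fix $\delta\in(-2,1)\setminus\cE$. Let $\Psi$ be a finite-dimensional space of smooth 2-forms on $M$, compactly supported away from $z$, such that
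\begin{equation}\label{span}
\Psi\longrightarrow\cO_\delta^*,\qquad\psi\mapsto\Big(\omega\mapsto\int_{\hat N}f_N^*\psi\w\omega\Big),\qquad\text{is surjective.}
\end{equation}
For small $t$ we regard $f_N^*\psi$ as a form on $X_t$. Self-duality on $X_t$ refers to $g_t$.

\subsection{The right inverse}

\begin{prop}\label{inverse}
For small $t$ there is a linear map $P_t:\cY\to\cC^2_\delta(\Lambda^2_+)\oplus\Psi$, bounded independently of $t$, such that $(\alpha,\psi)=P_t\beta$ satisfies $\d(\alpha+f_N^*\psi)=\d\beta$.
\end{prop}

\begin{proof}
We first solve
\begin{equation}\label{asd}
(\d\eta+h+f_N^*\psi)^-=\xi,\qquad\|\eta\|_{2,\delta+1}+\|h\|_{1,\delta}+|\psi|\le c\|\xi\|_{1,\delta},
\end{equation}
for given $\xi\in\cC^1_\delta(\Lambda^2_-)$ on $X_t$, with $h$ smooth and closed.

Use $\chi(r/t^{1/2})$ to write $\xi=\xi_1+\xi_2$, with $\xi_1$ supported in $\{r\le2t^{1/2}\}$ and $\xi_2$ in $\{r\ge t^{1/2}\}$. Apply Proposition \ref{solve} on $(A,t^2g_A)$ to the anti-self-dual part of $\xi_1$ for that metric, obtaining $(\eta_1,h_1)$. The norms of $\xi_1$, $\eta_1$ and $h_1$ all scale by the same power of $t$, so the bound is independent of $t$. On $\hat N$, use \eqref{span} to choose $\psi$, linearly and boundedly, so that $\xi_2-f_N^*\psi$ annihilates $\cO_\delta$. Apply Proposition \ref{solve} to the $g_N$-anti-self-dual part of this form, obtaining $(\eta_2,h_2)$.

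Choose cut-off functions $\zeta_1,\zeta_2$, depending on $\log r/\log t$, with
\begin{align*}
\zeta_1&=1\text{ on }\{r\le t^{1/3}\},&\zeta_1&=0\text{ on }\{r\ge t^{1/4}\},\\
\zeta_2&=1\text{ on }\{r\ge t^{2/3}\},&\zeta_2&=0\text{ on }\{r\le t^{3/4}\}.
\end{align*}
Then $\d\zeta_i=O(r^{-1}|\log t|^{-1})$. For small $t$ we have $\zeta_i=1$ on the supports of $\xi_i$ and $h_i$, and $\zeta_2=1$ on that of $f_N^*\psi$. Put $\eta=\zeta_1\eta_1+\zeta_2\eta_2$ and $h=h_1+h_2$. Then $(\d\eta+h+f_N^*\psi)^-$ differs from $\xi$ only by the terms $(\d\zeta_i\w\eta_i)^-$ and by terms due to the change of metric. By \eqref{close}, these have norm $o(1)\|\xi\|_{1,\delta}$. A Neumann series now gives a linear solution of \eqref{asd}.

Given $\beta\in\cY$, take $\xi=\beta^-$ and put $\alpha=\beta-\d\eta-h-f_N^*\psi$. This form is self-dual and satisfies the required equation. Moreover
$$\|\alpha\|_{1,\delta}+\|\d\alpha\|_{1,\delta-1}\le c\|\beta\|_{\cY}.$$
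Since $\d^*\alpha=-*\d\alpha$, interior Schauder estimates for $\d+\d^*$, on balls of radius comparable to $r$, bound $\|\alpha\|_{2,\delta}$.
\end{proof}

\subsection{The contraction map}

\begin{thm}\label{glue}
Suppose that {\rm(T)} holds, that there is an outer solution of order $\delta_0<\delta$, and that $\Psi$ satisfies \eqref{span}. Then for all small $t$ there are $\psi_t\in\Psi$, with $|\psi_t|=o(t^{1-\delta})$, and a smoothing $N(t)$ of $N$ by $A$ which is coassociative for $\varphi+\d\psi_t$. If $\delta\le\lambda$, the smoothing has rate $\lambda$.
\end{thm}

\begin{proof}
Since $F_t=f_t+o(r)$, the estimates \eqref{close} apply to $F_t$. Also $\varphi=\varphi_0+o(1)$ along $F_t$ on $\{r\le t^{1/4}\}$. So at each point, after rescaling, $(F_t,g_t,\varphi)$ is $o(1)$-close to the corresponding data for $tA$ or for $\hat N$. It follows that $v\mapsto(\jmath_{F_t}v)^+$ is an isomorphism from the normal bundle of $F_t$ to $\Lambda^2_+$. Its inverse $J$ satisfies $J=O(1)$ and $\jmath_{F_t}J-{\rm id}=o(1)$.

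By \eqref{cartan} and Proposition \ref{error},
$$(F_t+J\alpha)^*(\varphi+\d\psi)=\d\big(\beta_t+\alpha+f_N^*\psi+Q(\alpha,\psi)\big),$$
where
$$Q(\alpha,\psi)=(\jmath_{F_t}J\alpha-\alpha)+q(J\alpha)+\big((F_t+J\alpha)^*\psi-f_N^*\psi\big).$$
It therefore suffices to find a fixed point of
\begin{equation}\label{fix}
(\alpha,\psi)\longmapsto-P_t\big(\beta_t+Q(\alpha,\psi)\big).
\end{equation}

We work on the ball $\|\alpha\|_{2,\delta}+|\psi|\le t^{1-\delta+\varepsilon/2}$. Since $r\ge ct$ and $\delta<1$, on this ball
$$\|J\alpha\|_{2,1}\le c\,t^{\delta-1}\|\alpha\|_{2,\delta}\le c\,t^{\varepsilon/2}.$$
We claim that $Q$ has Lipschitz constant $o(1)$ there, as a map to $\cY$. For the first term this follows from $\jmath_{F_t}J-{\rm id}=o(1)$, and for the second from \eqref{quad}. The third term is supported in a fixed compact subset of $\hat N$, where $F_t\to f_N$ smoothly. It and its exterior derivative are linear in $\psi$, and depend smoothly on $(\alpha,\nabla\alpha)$ only. So its Lipschitz constant is at most $o(1)+c(\|\alpha\|_{2,\delta}+|\psi|)=o(1)$. This proves the claim.

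We have $Q(0,0)=0$ and $\|\beta_t\|_{\cY}\le c\,t^{1-\delta+\varepsilon}$. Hence \eqref{fix} is a contraction of the ball for small $t$. Let $(\alpha_t,\psi_t)$ be its fixed point, and put $e_t=F_t+J\alpha_t$.

The form $\alpha_t$ is $C^{2,1/2}$ and solves an equation $\d\alpha+G(x,\alpha,\nabla\alpha)=0$, where $G$ is smooth and has small derivative in $\nabla\alpha$. Applying $(\d^*\cdot)^+$ gives a quasilinear elliptic system of second order, so $\alpha_t$ is smooth. Finally $\|e_t-f_t\|_{2,1}\to0$. The embeddings $f_t$ have tubular neighbourhoods of width comparable to $r$, so $e_t$ is an embedding and defines a smoothing. If $\delta\le\lambda$, then \eqref{Frate} and $\|J\alpha_t\|_{2,\delta}\le c\,t^{1-\delta}$ show that it has rate $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By hypothesis and Lemma \ref{vanish}(c), we can choose
$$\lambda_*<\delta_0<\delta<\min\{\lambda,\upsilon_N\},\qquad\delta\notin\cE.$$
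Then $\cO_\delta=0$, so \eqref{span} holds with $\Psi=0$. Apply Lemma \ref{outerex} and Theorem \ref{glue}. The converse is given by Propositions \ref{necT} and \ref{necM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{necT}. Assume (a), and choose $\delta\in(\lambda,1)\setminus\cE$. Elements of $\cO_\delta$ are harmonic. By unique continuation \cite{Aronszajn}, none except $0$ vanishes on $U\cap\hat N$. So finitely many 2-forms compactly supported in $U\cap\hat N$ span $\cO_\delta^*$. Extend them to forms on $M$ compactly supported in $U\setminus\{z\}$, and let $\Psi$ be their span. Now apply Theorem \ref{glue} to the outer solution $V_t=0$, of order $\delta_0=\lambda$.
\end{proof}

\section{Applications}

\subsection{Generic $\GG_2$ structures}

The idea is that smooth compact coassociative 4-folds survive perturbation of $\varphi$ within its cohomology class. For generic $\varphi$, this lets us remove the perturbation in Theorem \ref{main2}.

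\begin{proof}[Proof of Theorem \ref{main3}]
Necessity of (T) is Proposition \ref{necT}. The space $\mathcal P$ is a countable intersection of open subsets of a closed affine subspace of $\Omega^3(M)$, so it is a Baire space.

\emph{Step 1: a countable dense set of models.} A \emph{model} $\mathfrak m$ is a pair $(N,A)$ for some $\varphi\in\mathcal P$, together with the choices made in \S2.1. We take $r_0$ and $R$ rational. Two models have the same \emph{type} if their manifolds $\Sigma$, $\hat N$ and $A$ can be identified compatibly with the product structures on the ends. There are countably many types. For each type, fix such identifications with one reference model, and use the metrics of that model. This changes the norm in Definition \ref{smoothing} only by a factor bounded independently of $t$.

Let $\iota:\R^7\to T_zM\subseteq\R^n$ be the differential of the chart of a model, and consider the triple $(f_N,\d f_N,\iota\circ\d f_A)$. When evaluated on the vectors $\partial_r$ and $r^{-1}v$, with $v\in T\Sigma$, the differentials have limits along the ends. So the triple extends continuously to the compactifications of $\hat N$ and $A$ by copies of $\Sigma$. The sum of the three supremum norms therefore defines a separable pseudometric ${\rm dist}$ on the models of each type. By \eqref{close},
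\begin{equation}\label{dist}
\limsup_{t\to0}\|f_t^{\mathfrak m}-f_t^{\mathfrak m'}\|_{C^1}\le{\rm dist}(\mathfrak m,\mathfrak m').
\end{equation}
Choose a countable set $\{\mathfrak m_j\}$ of models which is dense in every type.

\emph{Step 2: the residual set.} For positive integers $j,k,l$, let $G_{jkl}$ be the set of $\varphi'\in\mathcal P$ for which there are $t<1/l$ and a smooth embedding $e:X_t\to M$ with
$$e^*\varphi'=0,\qquad\|e-f_t^{\mathfrak m_j}\|_{C^1}<1/k.$$
This set is open. Indeed, for $\varphi''\in\mathcal P$ the map $\alpha\mapsto(e+\jmath_e^{-1}\alpha)^*\varphi''$ takes values in exact 3-forms. At $(\alpha,\varphi'')=(0,\varphi')$ its derivative in $\alpha$ is $\d:\Omega^2_+\to\d\Omega^2$, which is surjective on a closed 4-manifold. The Implicit Function Theorem and elliptic regularity give a smooth solution near $e$ for every $\varphi''$ near $\varphi'$; compare \cite[\S12.3]{JoyceBook}.

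The boundary of an open set is nowhere dense, so
$$\mathcal R=\mathcal P\setminus\bigcup_{j,k,l}\partial G_{jkl}$$
is residual. If $\varphi\in\mathcal R$ lies in the closure of some $G_{jkl}$, then it lies in $G_{jkl}$.

\emph{Step 3: conclusion.} Let $\varphi\in\mathcal R$, let $\mathfrak m$ be a model for $\varphi$ satisfying (T), and fix $k$. By \eqref{dist}, there are $j$ and $l\ge k$ with $\|f_t^{\mathfrak m}-f_t^{\mathfrak m_j}\|_{C^1}<1/(2k)$ for all $t<1/l$. By Theorem \ref{main2}(b), $\varphi+\d\psi_t\in G_{jkl}$ for all small $t$. These structures converge to $\varphi$ in $\mathcal P$, so $\varphi\in G_{jkl}$. Hence there are $t<1/k$ and a $\varphi$-coassociative embedding within $3/(2k)$ of $f_t^{\mathfrak m}$. Letting $k\to\infty$ gives the smoothing.
\end{proof}

\subsection{Examples}\label{examples}

Complex surfaces in $\{0\}\times\C^3\subseteq\R^7$ are coassociative. They show that rates above $-\frac12$ are typical.

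\begin{ex}
Let $p_k$ be homogeneous polynomials of degree $k$ on $\C^3$, with $p_d$ defining a smooth plane curve. Suppose that $A=\{p_d+p_{d-1}+\dots+p_0=0\}$ is smooth. It is asymptotic to $C=\{p_d=0\}$ with rate $0$, and the leading term of $u_A$ is $-p_{d-1}\overline{\nabla p_d}/|\nabla p_d|^2$. A translation can remove this term only if $p_{d-1}$ is a linear combination of the three partial derivatives of $p_d$. So for $d\ge3$ the general such $A$ lies outside the range of \cite{Lotay2}. Theorems \ref{main2} and \ref{main3} apply to it, and Theorem \ref{main1} gives a smoothing whenever (T) and (M) hold and $\upsilon_N>-1$.
\end{ex}

For the last theorem we use a familiar way of producing a contractible cubic surface in a Calabi--Yau 3-fold: blowing up a triple point of a quintic.

\begin{proof}[Proof of Theorem \ref{main4}]
Let $p_3(x_1,\dots,x_4)$ define a cubic surface $S\subseteq\C\P^3$ whose only singularity is one node. For general forms $p_4,p_5$ in $x_1,\dots,x_4$, of degrees $4$ and $5$, consider the quintic
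$$\{x_0^2p_3+x_0p_4+p_5=0\}\subseteq\C\P^4.$$
Let $Y$ be its strict transform in the blow-up of $\C\P^4$ at $[1:0:0:0:0]$. Write $E$ for the exceptional divisor and $H$ for the pulled-back hyperplane class.

In coordinates $x_i/x_0=sy_i$, the equation of $Y$ is $p_3(y)+sp_4(y)+s^2p_5(y)=0$. So $Y\cap E=S$, and $Y$ is smooth along $S$ provided $p_4$ is nonzero at the node. As $p_4,p_5$ vary, the base locus is $S$, so $Y$ is smooth by Bertini's theorem. It lies in the ample class $5H-3E$, which is anticanonical. Hence $Y$ is connected and has trivial canonical bundle. By \cite{Yau} it has a Calabi--Yau structure $(\omega_Y,\Omega)$. Then
$$\varphi=\d x\w\omega_Y+{\rm Re}\,\Omega$$
is a torsion-free $\GG_2$ structure on $M=\mathcal S^1\times Y$, and $N=\{{\rm pt}\}\times S$ is coassociative.

By the holomorphic Morse lemma, $S$ is given near the node by $p_2=0$ for a nondegenerate quadratic form $p_2$. After a linear change of coordinates, $(\omega_Y,\Omega)$ is standard at the node. So $N$ has a conical singularity with cone $C=\{p_2=0\}$, whose link is $\R\P^3$. The surface $A=\{p_2=1\}$ is asymptotic to $C$ with rate $-1$.

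Suppose that $X$ is a smooth compact coassociative 4-fold with $[X]=[N]$ in $H_4(M;\R)$. Since $*\varphi$ and $\omega_Y^2$ are closed,
$${\rm vol}(X)=\int_X*\varphi=\int_N*\varphi=\tfrac12\int_N\omega_Y^2=\tfrac12\int_X\omega_Y^2.$$
By the equality case of Wirtinger's inequality, the components of $X$ have the form $\{x_i\}\times D_i$ for smooth complex surfaces $D_i\subseteq Y$. Now
$$\sum_iH^2\cdot D_i=H^2\cdot S=0.$$
The map $Y\to\C\P^4$ is injective away from $S$, so $H^2\cdot D>0$ for every irreducible surface $D\ne S$. Hence each $D_i$ equals $S$. This is impossible, because $S$ is singular.
\end{proof}

\begin{remarks}
\begin{itemize}\item[]
\item[(a)] Compact 4-folds converging to $N$ as currents are eventually homologous to $N$ over $\R$. So this $N$ is not a limit of smooth compact coassociative 4-folds, although (T) holds trivially. By Theorem \ref{main2}, it does have smoothings for arbitrarily small exact perturbations of $\varphi$.
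\item[(b)] By Theorem \ref{main1}, condition (M) fails for this pair with $\lambda=-1$. Thus no property of a cone which this quadric cone shares can by itself guarantee (M). This should be compared with the stability criterion of \cite[Proposition 1.1 and \S5.2]{Lotay2}, which we have not used.
\item[(c)] Complex cones have $\cD\cap(-2,0)\subseteq\{-1\}$ \cite[Theorem 6.5]{Lotay3}, so $\upsilon_N\ge-1$ here by Lemma \ref{vanish}(c). Regard the same $A$ as having rate $\lambda=0$. All the $a_\upsilon$ in \eqref{Aexp} then vanish, so (T) and (M) hold and $2\lambda-1\le\upsilon_N$, yet there is no smoothing. The inequality in Theorem \ref{main1} must therefore be strict.
\end{itemize}
\end{remarks}

\begin{thebibliography}{99}
\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.
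\bibitem{Bera} G. Bera, \emph{Deformations and desingularizations of conically singular associative submanifolds}, arXiv:2310.01741.
\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.
\bibitem{Englebert} G. Englebert, \emph{Conically singular Cayley submanifolds II: Desingularisations}, arXiv:2312.04477.
\bibitem{Fort} M. K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951), 100--102.
\bibitem{Imagi} Y. Imagi, \emph{Remarks on the gluing theorems for compact special Lagrangian submanifolds with isolated conical singularities}, arXiv:2503.08150.
\bibitem{Joyce3} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. III}, arXiv:math/0302355.
\bibitem{Joyce4} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. IV}, arXiv:math/0302356.
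\bibitem{JoyceBook} D. Joyce, \emph{Riemannian Holonomy Groups and Calibrated Geometry}, Oxford University Press, 2007.
\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 409--447.
\bibitem{Lotay1} J. D. Lotay, \emph{Desingularization of coassociative 4-folds with conical singularities}, arXiv:math/0611183.
\bibitem{Lotay2} J. D. Lotay, \emph{Desingularization of coassociative 4-folds with conical singularities: obstructions and applications}, arXiv:1209.5116.
\bibitem{Lotay3} J. D. Lotay, \emph{Stability of coassociative conical singularities}, arXiv:0910.5092.
\bibitem{Marshall} S. P. Marshall, \emph{Deformations of special Lagrangian submanifolds}, DPhil thesis, Oxford, 2002.
\bibitem{MP} V. G. Maz'ya and B. A. Plamenevski\u{\i}, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Amer. Math. Soc. Transl. 123 (1984), 1--56.
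\bibitem{McLean} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998), 705--747.
\bibitem{Pacini} T. Pacini, \emph{Desingularizing isolated conical singularities}, Comm. Anal. Geom. 21 (2013), 105--170.
\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
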